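\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathbf{d}}

\begin{document}
\title{The invariance principle without bounded degree:\\ the exact criterion and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The invariance principle of Mossel, O'Donnell and Oleszkiewicz compares the distribution function of a low-influence multilinear polynomial with that of its Gaussian version, provided the degree is bounded. We determine exactly how far the degree hypothesis can be relaxed. Consider the polynomials of variance $1$ that lie within $e^{-s}$ in $L^2$ of a polynomial of degree $d_s$, for every $s\ge1$. The principle holds for this class in Kolmogorov distance, uniformly in the number of variables, if and only if $\sum_s d_s^{-1/2}=\infty$.

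For regularly growing $d_s$ we also find the worst-case error, up to a constant factor in its logarithm. For example, a function with influences at most $\tau$ that is smoothed by $T_{1-\gamma}$, and keeps constant variance, has worst-case error $\exp(-\Theta(\gamma\sqrt{\log(1/\tau)}))$. The main tool is a dimension-free extension of the Carbery--Wright inequality to unbounded degree.
\end{abstract}

\section{Introduction}

\subsection{Low influences and high degree}

Let $Q(x)=\sum_{S\subseteq[n]}c_S\prod_{i\in S}x_i$ be a multilinear polynomial. We use the notation
\[
\|Q\|_2^2=\sum_S c_S^2,\qquad \Var[Q]=\sum_{S\neq\emptyset}c_S^2,\qquad \Inf_i(Q)=\sum_{S\ni i}c_S^2 .
\]
The terms of degree at most $d$ form $Q^{\le d}$, and the others form $Q^{>d}$. The operator $T_\rho$ multiplies $c_S$ by $\rho^{|S|}$. Throughout, $\beta\ge1$ is fixed, $G$ is a standard Gaussian vector, and $X$ has independent coordinates with
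\begin{equation}\label{eq:X}
\E[X_i]=0,\qquad \E[X_i^2]=1,\qquad \E[|X_i|^3]\le\beta .
\end{equation}
The Kolmogorov distance is $d_K(Y,Z)=\sup_t|\P[Y\le t]-\P[Z\le t]|$. Mossel, O'Donnell and Oleszkiewicz proved the following~\cite[Theorem 2.1]{MOO}.

\paragraph{Invariance principle:} If $\Var[Q]=1$, $\deg Q\le d$, and $\Inf_i(Q)\le\tau$ for all $i$, then
\begin{equation}\label{eq:MOO}
d_K(Q(X),Q(G))\le O(d\beta^{1/3}\tau^{1/(8d)}).
\end{equation}

The functions that occur in the applications of~\cite{MOO} do not have bounded degree. They have the form $T_{1-\gamma}Q$, so their weight on high degrees decays exponentially. For them, \cite[Theorem 3.20]{MOO} gives closeness in L\'evy's metric. That metric allows the threshold $t$ to move, so it does not compare the probabilities of any fixed event.

Truncating the degree does not close this gap. To keep the threshold fixed, one needs $Q(G)$ to put little mass in short intervals. For degree $d$ and variance $1$, the Carbery--Wright inequality~\cite{CW} bounds the mass of an interval of length $\eps$ by $O(d\eps^{1/d})$. But cutting an exponential tail at degree $d$ leaves an error $\eps=e^{-\gamma d}$, and the resulting bound $O(de^{-\gamma})$ is useless for every $d$.

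In this paper we show that the Kolmogorov conclusion nevertheless holds for exponential tails. It even holds when $\|Q^{>d}\|_2$ decays like $\exp(-\sqrt d/\log d)$, while it fails for the decay $\exp(-\sqrt d/\log^2 d)$.

\subsection{Outline of the paper}

Section~\ref{sec:results} states the results. The upper bounds are proved in Section~\ref{sec:upper}, and Section~\ref{sec:lower} constructs the examples that match them. Section~\ref{sec:rates} combines the two to compute the rates. Two elementary lemmas are proved in the appendix.

\subsection{Related work}

Invariance for multilinear polynomials goes back to Rotar$'$~\cite{Rotar}. Kane~\cite{Kane} showed that the exponent in~\eqref{eq:MOO} must be $O(1/d)$. He perturbs a polynomial having a zero of high order by a small multiple of one variable, and our examples build on that idea. Bally and Caramellino~\cite{BC} and Kosov and Zhukova~\cite{KZ} obtain total variation bounds, depending on the degree, for inputs with an absolutely continuous component. Caravenna, Sun and Zygouras~\cite{CSZ} allow unbounded degree, with smooth test functions.

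In one real variable, the condition we find is the classical condition for quasianalyticity. Beurling~\cite{Beurling} showed that it prevents a nonzero function from vanishing on a set of positive measure. Quantitative versions are due to Nazarov, Sodin and Volberg~\cite{NSVq}, following Bang~\cite{Bang}, and to Borichev, Nazarov and Sodin~\cite{BNS}. Our arguments on a segment adapt theirs; in particular, Section~\ref{sec:general} follows the spreading method of~\cite{BNS}. The converse, by infinite products, is in the tradition of Ingham~\cite{Ingham}. Ganguly and Thangavelu~\cite{GT} prove uniqueness theorems of this kind for Hermite expansions in a fixed dimension.

An invariance principle needs bounds that are independent of the dimension. The localization lemma of Lov\'asz and Simonovits~\cite{LS} gives such bounds for polynomials~\cite{CW} and for functions that are analytic and bounded in a complex ball~\cite{NSVa}. We have only $L^2$ information, and our limiting functions need not be analytic. We therefore localize a weighted sum of the norms of all derivatives along with the function. Related sums appear in~\cite{Bang} and, for Gaussian polynomials, in the recent work of Diakonikolas and Kane~\cite{DK}.

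\section{Our results}\label{sec:results}

\subsection{The invariance principle}

We replace the degree by a sequence that records the degree needed at each accuracy.

\begin{definition}
A \emph{profile} is a real sequence $\dd=(d_s)_{s\ge1}$ with $1\le d_1\le d_2\le\cdots$. We say that $Q$ \emph{obeys} $\dd$ if
\[
\Var[Q]=1\qquad\text{and}\qquad \|Q^{>d_s}\|_2\le e^{-s}\quad\text{for all } s\ge 1.
\]
Let $\Delta_\dd(\tau)$ be the supremum of $d_K(Q(X),Q(G))$ over all $n$, all $X$ satisfying~\eqref{eq:X}, and all multilinear $Q$ that obey $\dd$ and have influences at most $\tau$. Put
\[
\Lambda(m)=\sum_{s\le m}\frac1{\sqrt{d_s}} .
\]
\end{definition}

The constant profile $d_s=d$ is the setting of~\eqref{eq:MOO}. Our first theorem applies to every profile.

\begin{theorem}\label{thm:criterion}
We have $\Delta_\dd(\tau)\to0$ as $\tau\to0$ if and only if $\Lambda(\infty)=\infty$.
\end{theorem}

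All our lower bounds, here and below, are witnessed by uniformly random signs $X_i$.

\subsection{Optimal rates}

Call a profile \emph{$B$-regular} if $d_s/s$ is nondecreasing and $d_{2s}\le Bd_s$ for all $s$.

\begin{theorem}\label{thm:rate}
Let $\dd$ be $B$-regular with $\Lambda(\infty)=\infty$. Let $m(\ell)$ be the least integer $m$ with $\Lambda(m)\ge\sqrt\ell$, and let $\ell(\tau)$ be the largest integer $\ell$ with $d_{\ell\, m(\ell)}\le\log(1/\tau)$. Then, for all sufficiently small $\tau$,
\[
e^{-C\ell(\tau)}\le\Delta_\dd(\tau)\le e^{-c\,\ell(\tau)} .
\]
Here $C$ is absolute and $c>0$ depends only on $B$ and $\beta$.
\end{theorem}

For powers we cover the whole range, including tails that decay faster than exponentially.

\begin{corollary}\label{cor:powers}
Let $d_s=s^a$. As $\tau\to0$, with constants depending on $a$ and $\beta$,
\[
\log\frac{2}{\Delta_\dd(\tau)}\asymp
\begin{cases}
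\log(1/\tau)\,/\,(\log\log(1/\tau))^{a/(1-a)} & \text{if } 0\le a<1,\\[2pt]
(\log(1/\tau))^{\frac{2-a}{a(3-a)}} & \text{if } 1\le a<2,\\[2pt]
(\log\log(1/\tau))^2 & \text{if } a=2,\\[2pt]
1 & \text{if } a>2.
\end{cases}
\]
\end{corollary}

For smoothed functions we also get the right dependence on the amount of smoothing.

\begin{corollary}\label{cor:smooth}
Let $0<\gamma<1$ and $0<\sigma\le1$. Suppose $Q$ has arbitrary degree, $\Var[Q]\le1$, $\Var[T_{1-\gamma}Q]\ge\sigma^2$, and influences at most $\tau$. If $\tau\le\tau_0(\gamma,\sigma,\beta)$, then
\[
d_K\bigl((T_{1-\gamma}Q)(X),(T_{1-\gamma}Q)(G)\bigr)\le\exp\bigl(-c\,\gamma\sqrt{\log(1/\tau)}\bigr),
\]
where $c>0$ depends only on $\beta$. Conversely, for $\gamma\le1/10$, $\sigma\le1/2$ and all small $\tau$, some such $Q$ gives a distance of at least $\exp(-C\gamma\sqrt{\log(1/\tau)})$, with $C$ absolute.
\end{corollary}

The example $Q=\sqrt\tau\,x_1$ shows that a lower bound on the variance is needed. We do not determine the best constants in these exponents, nor the sharp rate for irregular profiles.

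\subsection{Small ball probabilities}

The upper bounds come from the following theorem about Gaussian space. For a function $F$ that need not be multilinear, we define $F^{=i}$, $F^{\le d}$ and $F^{>d}$ by its Hermite expansion. This gives a meaning to ``$F$ obeys $\dd$''.

\begin{theorem}\label{thm:small}
Let $F$ be a polynomial on $\R^n$ that obeys $\dd$, and let $\ell\ge6d_1$ and $m\ge1$ be integers. Then
\[
\sup_t\P\bigl[|F(G)-t|<\eps\bigr]\le e^{-\ell}
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $\Lambda(\infty)=\infty$, and $\eps>0$ is small enough in terms of $\ell$ and $\dd$ alone.
\item[(ii)] $d_s\ge s$ and $d_{2s}\le Bd_s$ for all $s$, $\Lambda(m)\ge C_B\sqrt\ell$, and $\eps=e^{-10\ell m}$.
\item[(iii)] $\ell\ge C$, $d_{\lceil i\log\ell\rceil}<i$ for all integers $i\ge m$, and $\eps=e^{-10\ell m}$.
\end{enumerate}
Here $C$ is absolute and $C_B$ depends only on $B$.
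\end{theorem}

Thus, down to probabilities of size $e^{-\ell}$, the number $m$ plays the role that the degree has in the Carbery--Wright inequality.

\section{The invariance principle}\label{sec:upper}

\subsection{Setup and notation}

Expectations and $L^p$ norms of functions on $\R^n$ are Gaussian. Let $\|\nabla^jF(x)\|$ be the Euclidean norm of the tensor of all ordered partial derivatives of order $j$. It bounds the $j$th derivative of $F$ in every unit direction. Differentiating the Hermite expansion gives
\begin{equation}\label{eq:grad}
\E\bigl[\|\nabla^jF\|^2\bigr]=j!\sum_{i\ge j}\binom ij\|F^{=i}\|_2^2 .
\end{equation}
We write $|S|$ for the length of a measurable subset of a line. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:large}
If $F$ obeys $\dd$, then $\P[|F(G)|>1/4]\ge e^{-5d_1}$.
\end{lemma}

\begin{lemma}\label{lem:interp}
Let $f$ be smooth on a compact interval $J$, and let $S\subseteq J$ have $|S|\ge\theta|J|>0$. For every integer $j\ge1$,
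\[
\sup_J|f|\le\Bigl(\frac{2e}{\theta}\Bigr)^j\sup_S|f|+\frac{|J|^j}{j!}\sup_J|f^{(j)}| .
\]
\end{lemma}

\subsection{Reduction to a segment}

We use the localization lemma in the following form.

\begin{theorem}[Lov\'asz--Simonovits~\cite{LS}]\label{thm:LS}
Let $g_1,g_2$ be lower semicontinuous, Lebesgue integrable functions on $\R^n$ with positive integrals. There are $a,b\in\R^n$ and an affine function $w:[0,1]\to[0,\infty)$ such that
\[
\int_0^1w(t)^{n-1}g_k((1-t)a+tb)\,dt>0\qquad(k=1,2).
\]
\end{theorem}

Fix a polynomial $F$ obeying $\dd$. With the convention $d_0=0$, define for $s\ge1$
\[
D_s=F^{\le d_s}-F^{\le d_{s-1}},\qquad \kappa_s=2\sqrt{d_s},\qquad \rho_s=\sum_{j\ge0}\kappa_s^{-j}\|\nabla^jD_s\| .
\]
We have $\|D_s\|_2\le e^{1-s}$. By~\eqref{eq:grad}, $\E[\|\nabla^jD_s\|]\le d_s^{j/2}e^{1-s}$, and therefore $\E[\rho_s]\le2e^{1-s}$.

\begin{lemma}\label{lem:segment}
Let $\ell\ge1$, and let $U,S\subseteq\R^n$ be disjoint open sets of Gaussian measure at least $e^{-\ell}$. There is a segment $I$ with $0<|I|\le5\sqrt\ell$ whose uniform probability measure $\lambda$ satisfies
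\begin{equation}\label{eq:segment}
\lambda(U)\ge e^{-6\ell},\qquad\lambda(S)\ge e^{-6\ell},\qquad\int|D_s|\,d\lambda\le10\,e^{6\ell-s/2}\quad(s\ge1).
\end{equation}
Moreover, the derivatives along $I$ satisfy, for all $s\ge1$ and $j\ge0$,
\begin{equation}\label{eq:deriv}
\sup_I|D_s^{(j)}|\le10\,e^{6\ell-s/2}\,(1+\kappa_s|I|)\,\kappa_s^j .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=e^{-\ell}$ and $W=\frac1{10}\sum_se^{s/2}\rho_s$. This is a finite sum of continuous functions, and $\E[W]\le1$. Apply Theorem~\ref{thm:LS} to the Gaussian density multiplied by each of
\[
1_U-p/2\qquad\text{and}\qquad1_S-p/2-pW/4 .
\]
Since $U$ and $S$ are disjoint, $a\neq b$. We obtain a probability measure $\nu$ on $[a,b]$ with
\[
\nu(U)>p/2,\qquad\nu(S)>p/2,\qquad\int W\,d\nu<4/p .
\]
Its density $\psi$ with respect to arclength satisfies $(\log\psi)''\le-1$.

Let $\Psi$ be the distribution function of $\nu$, and let $I=\Psi^{-1}([p/8,1-p/8])$. The nonnegative function $\psi\circ\Psi^{-1}$ has derivative $(\log\psi)'\circ\Psi^{-1}$, so it is concave. Hence $\psi\ge(p/8)\sup\psi$ on $I$. Comparing $\log\psi$ at the midpoint and at the ends of $I$ gives $|I|^2/8\le\log(8/p)$, so $|I|\le5\sqrt\ell$.

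Since $\nu(I)\ge3/4$, we also get $3p/32\le d\nu/d\lambda\le8/p$ on $I$. Both $U\cap I$ and $S\cap I$ have $\nu$-measure at least $p/4$. Thus $\lambda(U),\lambda(S)\ge p^2/32$ and $\int W\,d\lambda\le43/p^2$. It follows that $\int\rho_s\,d\lambda\le10e^{6\ell-s/2}$, and~\eqref{eq:segment} holds.

Finally, the definition of $\rho_s$ gives $|\rho_s'|\le\kappa_s\rho_s$ almost everywhere along $I$. Hence $\sup_I\rho_s\le(1+\kappa_s|I|)\int\rho_s\,d\lambda$. Together with $|D_s^{(j)}|\le\kappa_s^j\rho_s$, this proves~\eqref{eq:deriv}.
\end{proof}

We now begin the proof of Theorem~\ref{thm:small}. Since $F-t$ also obeys $\dd$, we may take $t=0$. Suppose for a contradiction that $S=\{|F|<\eps\}$ has Gaussian measure greater than $e^{-\ell}$. In cases (i) and (ii) we apply Lemma~\ref{lem:segment} with $U=\{|F|>1/4\}$, as Lemma~\ref{lem:large} permits.

The idea is that if $F$ is as small as $e^{-s}$ on part of $I$, then it stays fairly small for a further distance of about $s/\sqrt{d_s}$. Summed over geometrically spaced $s\le m$, these distances give roughly $\Lambda(m)$. But $I$ has length at most $5\sqrt\ell$, and $F$ is not small on all of it.

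\subsection{Arbitrary profiles}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:small}(i)]
In this proof constants may depend on $\ell$. Put $\theta=e^{-6\ell}/2$ and
\[
S_j=\{x\in I:|F(x)|\le e^{-j}\}.
\]
For $j\ge2$ this set misses $U$, so $\lambda(S_j)\le1-\theta$. Fix an integer $K$ with $e^{K/4}\ge4e^3/\theta$. We claim that there are $c\in(0,1]$ and $j_0$ such that, for $j\ge j_0$,
\begin{equation}\label{eq:spread}
\lambda(S_{Kj})\ge\theta\quad\Longrightarrow\quad\lambda(S_j)\ge\lambda(S_{Kj})+c\min\Bigl\{1,\frac j{\sqrt{d_{Kj}}}\Bigr\}-\frac1j .
\end{equation}

Write $s=Kj$. If $\sqrt{d_s}\ge j^2$, the claim follows from $S_s\subseteq S_j$. So assume $\kappa_s\le2j^2$, and let $P=F^{\le d_s}$. Summing~\eqref{eq:deriv} gives $\sup_I|P^{(j)}|\le Cj^2\kappa_s^j$. By~\eqref{eq:segment} and Markov's inequality, the set $Z=\{x\in I:|F-P|>e^{-s/4}\}$ has
\[
\lambda(Z)\le Ce^{-s/4}\le\min\{\theta/2,\,1/(2j)\}
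\]
once $j_0$ is large. Hence $S'=S_s\setminus Z$ has $\theta/2\le\lambda(S')\le1-\theta$, and $|P|\le2e^{-s/4}$ on $S'$.

Cut $I$ into $N=\lceil e^3\kappa_s|I|/j\rceil$ equal intervals. The densities of $S'$ in these intervals average to $\lambda(S')$. By sliding an interval continuously, we find $J\subseteq I$ of length $|I|/N$ in which the density is exactly $\lambda(S')$. Lemma~\ref{lem:interp} gives
\[
\sup_J|P|\le(4e/\theta)^j\cdot2e^{-s/4}+Cj^2e^{-2j}\le e^{-j}/2 .
\]
Consequently $S_j\supseteq(S'\cup J)\setminus Z$. Since $\lambda(J\setminus S')\ge\theta/N$, we get
\[
\lambda(S_j)\ge\lambda(S_s)+\theta/N-2\lambda(Z).
\]
This proves~\eqref{eq:spread}, because $|I|\le5\sqrt\ell$.

Choose $i_0$ with $K^{i_0}\ge j_0$ and $\sum_{i\ge i_0}K^{-i}\le\theta$. By Cauchy condensation, $\Lambda(\infty)=\infty$ implies that some $i_1$ satisfies
\[
c\sum_{i_0\le i<i_1}\min\Bigl\{1,\frac{K^i}{\sqrt{d_{K^{i+1}}}}\Bigr\}>1 .
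\]
The index $i_1$ depends only on $\ell$ and $\dd$. If $\eps\le\exp(-K^{i_1})$, then $\lambda(S_{K^{i_1}})\ge2\theta$. Apply~\eqref{eq:spread} with $j=K^{i_1-1},\dots,K^{i_0}$ in turn. The losses total at most $\theta$, so its hypothesis holds at every step. We conclude that $\lambda(S_{K^{i_0}})>1$, a contradiction.
\end{proof}

\subsection{Quantitative bounds}

Under a doubling condition we can bound the derivatives of $F$ itself. We then pay for the small density of $S$ only once.

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
Here constants depend only on $B$. Write $B=4^b$. For $s\ge j$ we have $\kappa_s\le(2s/j)^b\kappa_j$, so $\kappa_s\le C\kappa_je^{s/(8j)}$ for all $s,j\ge1$. Also $1+\kappa_s|I|\le C\ell s^b$, since $d_1\le\ell$. Summing~\eqref{eq:deriv} over $s$ gives, for every $j\ge\ell$,
\[
\sup_I|F^{(j)}|\le C\ell e^{6\ell}(C\kappa_j)^j\sum_ss^be^{-3s/8}\le\bigl(C_1\sqrt{d_j}\bigr)^j .
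\]
Put $r_j=j/(e^3C_1\sqrt{d_j})$. On any subinterval of $I$ of length at most $r_j$, the last term in Lemma~\ref{lem:interp} is then at most $e^{-2j}$.

Fix a power of two $K$ with $4eK^b\le e^{K-2}$, and note that $r_j\le K^br_{Kj}$. Since $d_s\ge s$, we have $\Lambda(u)\le2\sqrt u$ for all $u$. So $m\ge K\ell$ if $C_B$ is large.

Let $j$ run downward through the powers of $K$ in $[\ell,m]$. We construct intervals $J_j\subseteq I$ on which $|F|\le e^{-j}$. None of them can equal $I$, because $I$ meets $U$.

For the largest $j$, cut $I$ into $\lceil|I|/r_j\rceil$ equal intervals. Let $J_j$ be one in which $S$ has density at least $e^{-6\ell}$. Lemma~\ref{lem:interp} gives
\[
\sup_{J_j}|F|\le e^{8\ell j}e^{-10\ell m}+e^{-2j}\le e^{-j}.
\]
As $J_j\ne I$, we have $|J_j|\ge r_j/2$.

Now suppose $J_{Kj}$ has been constructed and has length at least $r_{Kj}/2$. Let $J_j$ be its $(r_j/2)$-neighborhood in $I$. Each $x\in J_j\setminus J_{Kj}$ lies in a subinterval of $I$ of length at most $r_j$ that shares a length $\min\{r_j,r_{Kj}\}/2$ with $J_{Kj}$. Lemma~\ref{lem:interp} with $\theta=K^{-b}/2$ gives
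\[
|F(x)|\le(4eK^b)^je^{-Kj}+e^{-2j}\le e^{-j}.
\]
As $J_j\neq I$, the interval has grown by the full $r_j/2$ on at least one side.

Adding these gains, and using $\sum_{j\le s<Kj}d_s^{-1/2}\le Kj/\sqrt{d_j}$, we obtain
\[
5\sqrt\ell\ge\frac12\sum_jr_j\ge\frac{\Lambda(m)-\Lambda(K\ell)}{2e^3C_1K}\ge\frac{C_B-2\sqrt K}{2e^3C_1K}\,\sqrt\ell .
\]
This is false when $C_B$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(iii)]
The hypothesis gives $m>d_1$ and $\|F^{=i}\|_2\le\ell^{-i}$ for $i\ge m$. By~\eqref{eq:grad}, $\E[\|\nabla^jF\|^2]\le2\,j!\,(2/\ell^2)^j$ for $j\ge m$. Hence the function
\[
V=\sum_{j\ge m}\frac{(10\sqrt\ell)^j}{j!}\|\nabla^jF\|
\]
satisfies $\E[V]\le2\sum_{j\ge m}(15/\sqrt\ell)^j\le e^{-5d_1}/16$ when $\ell\ge C$. By Lemma~\ref{lem:large} and Markov's inequality, $U=\{|F|>1/4,\ V<1/8\}$ has Gaussian measure at least $e^{-6d_1}$.

Apply Lemma~\ref{lem:segment} with this $U$, and pick $x_0\in U\cap I$. Taylor expansion about $x_0$ gives
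\[
\frac{|I|^m}{m!}\sup_I|F^{(m)}|\le\sum_{j\ge m}\binom jm\frac{|I|^j}{j!}\|\nabla^jF(x_0)\|\le V(x_0)<\frac18 .
\]
Lemma~\ref{lem:interp} on $I$ now yields $1/4<|F(x_0)|\le e^{8\ell m}e^{-10\ell m}+1/8$, a contradiction.
\end{proof}

\subsection{Closeness in distribution}

Write $d_L$ for L\'evy's metric. We use the following case of~\cite[Theorem 3.19]{MOO}: if $Q$ has degree at most $d$, variance at most $1$, and influences at most $\tau$, then
\[
d_L(Q(X),Q(G))\le O\bigl((60\beta)^{d/4}\tau^{1/8}\bigr).
\]
(We have replaced $\beta$ by $2\beta$ so that it also bounds the Gaussian third moment.)

\begin{proposition}\label{prop:upper}
If $\Lambda(\infty)=\infty$, then $\Delta_\dd(\tau)\to0$ as $\tau\to0$. If $\ell$ and $m$ are as in case (ii) or (iii) of Theorem~\ref{thm:small}, and $s=20\ell m$, then
\[
\Delta_\dd(\tau)\le2e^{-\ell}\qquad\text{whenever}\qquad\log(1/\tau)\ge C_\beta\max\{s,d_s\}.
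\]
\end{proposition}

\begin{proof}
Chebyshev's inequality gives $d_L(Y+Z,Y)\le\|Z\|_2^{2/3}$. Truncating $Q$ at degree $d_s$, for any $s$, we find
\[
d_L(Q(X),Q(G))<\delta:=C\bigl((60\beta)^{d_s/4}\tau^{1/8}\bigr)+3e^{-2s/3}.
\]
By the definition of L\'evy's metric,
\[
d_K(Q(X),Q(G))\le\delta+\sup_t\P[|Q(G)-t|<\delta].
\]
We can make $\delta$ arbitrarily small by choosing first $s$ and then $\tau$, so Theorem~\ref{thm:small}(i) gives the first statement. Under the conditions of the second, $\delta\le e^{-10\ell m}$, and case (ii) or (iii) applies.
\end{proof}

\begin{remark}
Only the influences of $Q^{\le d_s}$ were used. Also, \cite[Theorem 3.19]{MOO} covers functions on finite product spaces. Our upper bounds therefore hold in that setting too, with constants depending on the least probability of an atom of a factor in place of $\beta$.
\end{remark}

\section{Flat functions --- the counterexamples}\label{sec:lower}

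We construct functions of one Gaussian variable that are very small on a set of noticeable measure. The following lemma turns them into failures of invariance.

\subsection{Perturbing a flat function}

Call a function $F$ on $\R$ \emph{admissible} if $\Var[F]=1$ and $\|F^{>d_s}\|_2\le e^{-s}/2$ for all $s$.

\begin{lemma}\label{lem:perturb}
Let $F$ be admissible, let $L\ge1$ be an integer, and suppose $\P[|F(G)|<e^{-2L}]>p$. Then
\[
\Delta_\dd\bigl(e^{-\max\{L,d_L\}/5}\bigr)\ge p/4-O(e^{-L/10}).
\]
\end{lemma}

\begin{proof}
Let $X$ consist of uniformly random signs. Truncate the Hermite expansion of $F$ at a high degree and normalize the variance. This preserves the hypotheses, so we may assume $F$ is a polynomial.

In its expansion, replace the $j$th orthonormal Hermite polynomial by $\binom Nj^{-1/2}e_j(x_1,\dots,x_N)$, where $e_j$ is the elementary symmetric polynomial. The resulting multilinear polynomial $Q_0$ has the same weight as $F$ on each degree, and its influences are at most $(\deg F)/N$. Both $Q_0(X)$ and $Q_0(G)$ converge in law to $F(G_1)$ as $N\to\infty$. This follows from Newton's identities, because the power sums of the variables $x_i/\sqrt N$ converge to $G_1,1,0,0,\dots$. Take $N$ large. Then the influences of $Q_0$ are negligible, and under either input $|Q_0|<e^{-2L}$ with probability greater than $p$.

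Put $\eta=e^{-L}/2$ and
\[
Q=(Q_0+\eta P)/\sqrt{1+\eta^2},
\]
where $P$ is a multilinear polynomial in new variables, of variance $1$ and degree at most $d_L$. Then $Q$ obeys $\dd$. The scalar factor does not affect Kolmogorov distance. So it suffices to find an interval whose probabilities under $Q_0+\eta P$, for the two inputs, differ by $p/2-O(e^{-L/10})$.

If $d_L<L$, take $P=x_0$. The new influence is at most $\eta^2$. Consider the interval of radius $e^{-2L}$ about $\eta$. It has probability at least $p/2$ for signs, and probability $O(e^{-L})$ for Gaussians.

If $d_L\ge L$, let $d=\lfloor d_L\rfloor$ and $M=\lceil e^{d/5}\rceil$. Let $P$ be $M^{-1/2}$ times the sum of $M$ monomials of degree $d$ in disjoint sets of variables. The new influences are at most $\eta^2/M\le e^{-d_L/5}$. We have
\[
\E[|P(G)|]\le\sqrt M\,(2/\pi)^{d/2}\le2e^{-d/8}.
\]
So for Gaussians, the interval of radius $e^{-2L}+4\eta e^{-d/8}$ about $0$ has probability at least $p/2$. On the other hand, $P(X)$ is a normalized sum of $M$ independent signs. By the Berry--Esseen theorem, the probability for signs is $O(e^{-L}+e^{-d/8}+M^{-1/2})=O(e^{-L/10})$.
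\end{proof}

\subsection{Constructing flat functions}

We use the polynomials
\[
\Pi_M(u)=\sum_{k=M}^{2M}\binom{2M}ku^k(1-u)^{2M-k}.
\]
On $[0,1]$ they satisfy $0\le\Pi_M(u)\le(4u)^M$ and $0\le1-\Pi_M(u)\le(4(1-u))^M$.

\begin{lemma}\label{lem:flat}
There is an absolute constant $C$ such that the following hold for integers $\ell,m\ge1$.
\begin{enumerate}
\item[(i)] If $\Lambda(\infty)<\infty$, some admissible $F$ vanishes on a half-line.
\item[(ii)] Suppose $d_s\ge s$ for all $s$, $m\ge4$, and $\Lambda(m)\le\sqrt\ell$. Then some admissible $F$ has
\[
\P[|F(G)|<e^{-2\ell m}]>e^{-C\ell}.
\]
\item[(iii)] The conclusion of (ii) also holds if $\ell\ge C$, $m\le\ell^{1/4}$, and $d_s\ge2m+1$ for all $s>\frac m5\log\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find $f$ with $\|f-x\|_2\le1/4$ and $\|f^{>d_s}\|_2\le e^{-s}/4$ for all $s$. Then $F=f/\sqrt{\Var[f]}$ is admissible and $|F|\le2|f|$. We treat (i) and (ii) together.

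\emph{A single step.} Say that a bounded function has bandwidth $\kappa$ if its Fourier transform is supported in $[-\kappa,\kappa]$. Bandwidths add under multiplication, and Bernstein's inequality gives $\|g^{(j)}\|_\infty\le\kappa^j\|g\|_\infty$. The function
\[
b(y)=\sum_{k\le0}\Bigl(\frac{\sin\pi y}{\pi(y-k)}\Bigr)^2
\]
has bandwidth $2\pi$. It takes values in $[0,1]$, because the sum over all integers $k$ equals $1$. We have $1-b(y)\le1/19$ for $y\le-3$, and $b(y)\le\sin^2(\pi y)/19$ for $y\ge3$. Hence $\Theta_M(y)=\Pi_M(b(y-3))$ takes values in $[0,1]$, has bandwidth $4\pi M$, and satisfies
\begin{equation}\label{eq:step}
1-\Theta_M(y)\le e^{-M}\quad(y\le0),\qquad\Theta_M(y)\le e^{-M}\sin^{2M}(\pi y)\quad(y\ge6).
\end{equation}

\emph{A product of steps.} In case (ii), let $i_0=2$ and $i_1=\lfloor\log_2m\rfloor$. In case (i), let $i_1=\infty$ and choose $i_0\ge2$ so that $d_s\ge s$ for $s\ge2^{i_0}$. This is possible since $s/\sqrt{d_s}\le\Lambda(\infty)$. For $i_0\le i\le i_1$ put
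\[
M_i=2^{i+2},\qquad a_i=\frac{2^i}{\sqrt{d_{2^i}}},\qquad r_i=C_0\sum_{k=i}^{i_1}2^{(i-k)/2}a_k ,
\]
where $C_0=6400\pi$. Then $\sum_ir_i\le4C_0\sum_ia_i\le8C_0\Lambda(2^{i_1})$.

Choose $x_{i_0}>0$, depending only on $i_0$, so that $\|x1_{\{x>x_{i_0}\}}\|_2\le e^{-M_{i_0}}$. Set $x_{i+1}=x_i+6r_i$ and define
\[
\Phi_i(x)=\prod_{k=i_0}^i\Theta_{M_k}\Bigl(\frac{x-x_k}{r_k}\Bigr),\qquad\Phi=\Phi_{i_1},\qquad f(x)=x\,\Phi(x).
\]
Considering $x\le x_{i+1}$ and $x\ge x_{i+1}$ separately, \eqref{eq:step} gives $0\le\Phi_i-\Phi_{i+1}\le e^{-M_i}$. Thus $\|\Phi-\Phi_i\|_\infty\le2e^{-M_i}$. Since $r_k\ge C_02^{(k-i)/2}a_i$ for $k\le i$, the bandwidth of $\Phi_i$ is at most
\begin{equation}\label{eq:band}
\sum_{k\le i}\frac{4\pi M_k}{r_k}\le\frac{16\pi}{C_0}\sqrt{d_{2^i}}\sum_{k\le i}2^{(k-i)/2}\le\frac{\sqrt{d_{2^i}}}{100}.
\end{equation}

\emph{The tails.} For $x\le x_{i_0}$ we have $1-\Phi(x)\le2e^{-M_{i_0}}$. Hence $\|f-x\|_2\le3e^{-M_{i_0}}$, which gives the required tail bound for $s<2^{i_0}$.

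For $s\ge2^{i_0}$, let $i=\min\{i_1,\lfloor\log_2s\rfloor\}$. Then $\|f-x\Phi_i\|_2\le2e^{-2s}$. Put $j=\lfloor d_s\rfloor+1>s$ and $\kappa=\sqrt j/100$. By~\eqref{eq:grad}, \eqref{eq:band} and Bernstein's inequality,
\[
\|(x\Phi_i)^{>d_s}\|_2\le\frac{\|(x\Phi_i)^{(j)}\|_2}{\sqrt{j!}}\le\frac{\kappa^j+j\kappa^{j-1}}{\sqrt{j!}}\le(1+100\sqrt j)\Bigl(\frac{\sqrt e}{100}\Bigr)^j\le e^{-2s}.
\]
So $\|f^{>d_s}\|_2\le3e^{-2s}\le e^{-s}/4$.

\emph{Flatness.} In case (i) the points $x_i$ converge, and $\Phi$ vanishes to the right of their limit.

In case (ii), write $z=x_{i_1+1}$ and $r=r_{i_1}$. Both are $O(\sqrt\ell)$. The points $x\in[z,z+r+1]$ with $|\sin(\pi(x-z)/r)|\le e^{-\ell}/(2(z+r+1))$ have total length $\Omega(e^{-\ell}/\sqrt\ell)$. Their Gaussian measure is therefore greater than $e^{-C\ell}$. Since $M_{i_1}>2m$, \eqref{eq:step} gives $2|f|<e^{-2\ell m}$ at these points.

\emph{Case (iii).} Take $f(x)=x\,\Pi_m(1-x/\sqrt\ell)$, of degree at most $2m+1$. The polynomial $1-\Pi_m(1-y)$ involves only the powers $y^{m+1},\dots,y^{2m}$, and the absolute values of its coefficients sum to at most $9^m$. For $k$ in this range, $\|x^{k+1}\|_2\le(3m)^k$. Hence, for large $\ell$,
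\[
\|f-x\|_2\le9^m(3\ell^{-1/4})^{m+1}\le\ell^{-m/5}/4 .
\]
This gives the tail bound for $s\le\frac m5\log\ell$, and for larger $s$ the tail is zero. Finally, $|\Pi_m(u)|\le(9|u|)^m$ for $|u|\le1$. So $2|f|<e^{-2\ell m}$ within distance $e^{-3\ell}$ of $\sqrt\ell$, and this interval has Gaussian measure greater than $e^{-4\ell}$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\Lambda(\infty)<\infty$, then $\inf_{\tau>0}\Delta_\dd(\tau)>0$. There is an absolute constant $C$ such that, if $m\ge C$ and $\ell,m$ are as in case (ii) or (iii) of Lemma~\ref{lem:flat}, then
\[
\Delta_\dd(\tau)\ge e^{-C\ell}\qquad\text{whenever}\qquad5\log(1/\tau)\le\max\{\ell m,d_{\ell m}\}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:perturb} to the functions of Lemma~\ref{lem:flat}. For the first statement, keep $p>0$ fixed and let $L\to\infty$. For the second, take $L=\ell m$. The term $O(e^{-L/10})$ is then negligible because $m\ge C$.
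\end{proof}

Theorem~\ref{thm:criterion} is the combination of the first statements of Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\section{Proofs of the rates}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Regularity gives $d_s\ge s$. Write $\ell=\ell(\tau)$, which tends to infinity as $\tau\to0$.

For the upper bound, take $m=m(\ell)$ and $\ell'=\lfloor c\ell\rfloor$ with $c=c(B,\beta)$ small. Then $\Lambda(m)\ge C_B\sqrt{\ell'}$. Since $d_s/s$ is nondecreasing,
\[
d_{20\ell'm}\le20c\,d_{\ell m}\le20c\log(1/\tau).
\]
Proposition~\ref{prop:upper}, in case (ii), gives $\Delta_\dd(\tau)\le2e^{-\ell'}$.

For the lower bound, take $m=m(\ell+1)$ and $\ell''=5(\ell+1)$. Then $\Lambda(m)\le\sqrt{\ell+1}+1\le\sqrt{\ell''}$, and
\[
d_{\ell''m}\ge5d_{(\ell+1)m}>5\log(1/\tau).
\]
Proposition~\ref{prop:lower} gives $\Delta_\dd(\tau)\ge e^{-C\ell''}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
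For $a>2$ use Theorem~\ref{thm:criterion}. For $1\le a<2$ we have $m(\ell)\asymp\ell^{1/(2-a)}$, so $d_{\ell m(\ell)}\asymp\ell^{a(3-a)/(2-a)}$. For $a=2$ we have $m(\ell)\asymp e^{\sqrt\ell}$, so $\log d_{\ell m(\ell)}\sim2\sqrt\ell$. Theorem~\ref{thm:rate} settles both cases. The case $a=0$ follows from the Berry--Esseen theorem and its sharpness for sums of signs.

Let $0<a<1$. Case (iii) of Theorem~\ref{thm:small} holds for any $m>(2\log\ell)^{a/(1-a)}$. Case (iii) of Lemma~\ref{lem:flat} holds for $m=\lfloor c_a(\log\ell)^{a/(1-a)}\rfloor$, with $c_a$ small and $\ell$ large. Since $d_s\le s$, Propositions~\ref{prop:upper} and~\ref{prop:lower} each apply with some $\ell$ satisfying $\ell(\log\ell)^{a/(1-a)}\asymp\log(1/\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
After normalizing its variance, $T_{1-\gamma}Q$ has influences at most $\tau/\sigma^2$ and obeys the profile
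\[
d_s=(s+\log(1/\sigma))/\gamma .
\]
Here $d_s\ge s$, $d_{2s}\le2d_s$, and $\Lambda(m)\sim2\sqrt{\gamma m}$. For large $\ell$, case (ii) of Theorem~\ref{thm:small} therefore holds with $m=\lceil C\ell/\gamma\rceil$, and $d_{20\ell m}=O(\ell^2/\gamma^2)$. Proposition~\ref{prop:upper} with $\ell=\lfloor c\gamma\sqrt{\log(1/\tau)}\rfloor$ gives the upper bound.

For the converse, take the $2$-regular profile $d_s=s/(4\gamma)$, for which $\ell(\tau)\sim8\gamma\sqrt{\log(1/\tau)}$. Theorem~\ref{thm:rate} provides a polynomial $R$ that obeys it, has influences at most $\tau^2$, and satisfies
\[
d_K(R(X),R(G))\ge\exp\bigl(-C\gamma\sqrt{\log(1/\tau)}\bigr).
\]
Since $\gamma\le1/10$,
\[
\Var[T_{1-\gamma}^{-2}R]\le\sum_{s\ge1}(1-\gamma)^{-4d_s}e^{2-2s}\le e^2\sum_{s\ge1}e^{-0.94s}\le5 .
\]
Let $Q=\frac12T_{1-\gamma}^{-1}R$. Cauchy--Schwarz gives $\Var[Q]\le\sqrt5/4$ and $\Inf_i(Q)\le\sqrt{5\,\Inf_i(R)}/4\le\tau$. Finally, $T_{1-\gamma}Q=R/2$ has variance $1/4$.
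\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:large} and~\ref{lem:interp}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $H=F^{\le d_1}$ and $p=\P[|F(G)|>1/4]$. Since $\|F\|_2\ge1$ and $\|F-H\|_2\le1/e$, we have $\|H\|_2\ge\frac34\|F\|_2$. Gaussian hypercontractivity~\cite{Janson} gives $\|H\|_4\le3^{d_1/2}\|H\|_2$. By H\"older's inequality,
\[
\|H\|_2^2=\E[FH]\le\tfrac14\|H\|_2+p^{1/4}\,3^{d_1/2}\,\|F\|_2\|H\|_2 .
\]
Hence $p^{1/4}3^{d_1/2}\ge1/2$, and $p\ge9^{-d_1}/16\ge e^{-5d_1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
For $1\le i\le j$, let $x_i$ be the least point with $|S\cap(-\infty,x_i]|=i|S|/j$. These points lie in the closure of $S$, and consecutive ones are at least $\theta|J|/j$ apart. On $J$, the absolute values of their Lagrange basis polynomials therefore sum to at most
\[
\sum_{i=1}^j\frac{(j/\theta)^{j-1}}{(i-1)!\,(j-i)!}=\frac{(2j/\theta)^{j-1}}{(j-1)!}\le\Bigl(\frac{2e}\theta\Bigr)^j .
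\]
The error of interpolation at these $j$ points is at most $|J|^j\sup_J|f^{(j)}|/j!$.
\end{proof}

\end{document}
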